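# Unitary level spacing statistics for TM and TE light in weakly disordered two-dimensional photonic crystals

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove random-matrix statistics for the eigenfrequencies of Maxwell's equations in an $L\times L$ supercell of randomly displaced dielectric rods. The displacements are of size $L^{\gamma-1}$ with $\gamma>0$ small, and the radius and permittivity of the rods are arbitrary. For most Bloch vectors, both the transverse-magnetic (TM) and the transverse-electric (TE) levels inside a band converge to the sine process of the Gaussian unitary ensemble. The spacing distribution is therefore Gaudin's law, with quadratic level repulsion, rather than the linearly repelling law previously compared with simulations of this model. The TM and TE spectra of one sample become independent. The threshold $\gamma=0$ is sharp.

## Introduction

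The distribution $P(s)$ of spacings between consecutive eigenfrequencies, in units of the mean spacing, is a standard test for localization. Localized modes are expected to give the Poisson law $e^{-s}$. Extended modes are usually compared with Wigner's approximation to the Gaussian orthogonal ensemble (GOE),
$$P_{\rm W}(s)=\frac{\pi s}{2}e^{-\pi s^2/4}.\tag{1}$$
The levels of the Gaussian unitary ensemble (GUE) form instead the *sine process*, the determinantal process with kernel $K_{\sin}(x,y)=\sin\pi(x-y)/\pi(x-y)$. Its spacings follow Gaudin's law [1],
$$P_{\rm G}(s)=\frac{d^2}{ds^2}\det(1-K_{\sin})_{L^2(0,s)}=\frac{\pi^2}{3}s^2+O(s^4).\tag{2}$$

Escalante and Skipetrov [2] simulated supercells of up to $15\times15$ displaced silicon rods. They reported nearly Poissonian spacings for TM modes in the band gap, and agreement with (1) for the other TM modes and for TE modes. In this paper we replace the second finding by a theorem. It identifies the limiting law as (2), locates the disorder strength at which this law sets in, and gives the joint statistics of the two polarizations.

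Optical level repulsion has since been measured [3]. Unitary statistics at generic Bloch vectors are expected on symmetry grounds, and have been seen numerically for electrons, chaotic lattices and phonons [4–6]. Rigorous work has concentrated on the lattice Anderson model, for which quantum diffusion [7] and, very recently, GOE statistics on finite tori [8] were established at weak disorder. The latter is the closest result to ours.

We know of no such theorem for Maxwell's equations, which present three further difficulties. The dispersion relation is not explicit. The disorder moves discontinuities of the coefficients, including the leading coefficient in the TE case. Finally, the scattering amplitude vanishes in the forward direction and could conceivably decouple some modes altogether.

We let the disorder decrease as the supercell grows, because at fixed disorder localization is expected to prevail eventually in two dimensions (see [9] for the lattice model).

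## The model

We set the lattice constant to 1. The rods have radius $r<1/2$ and permittivity $\epsilon>0$, $\epsilon\ne1$, relative to the background, which we call air. Rod $j\in\mathbb Z^2$ is centred at $j+d\sigma_j$. Within the supercell, the vectors $\sigma_j\in\{\pm1\}^2$ are independent and uniformly distributed. The crystal of [2] has $\epsilon=11.7$, $r=0.2$ and $d=0.28\alpha$, where $\alpha$ is the disorder parameter used there. Holes in a dielectric correspond to $\epsilon<1$.

With $E=\omega^2/c^2$, the field component along the rods obeys
$$\mathcal Lu:=\nabla\cdot A\nabla u+EBu=0.\tag{3}$$
In air $A=B=1$. In the rods $(A,B)=(1,\epsilon)$ for TM modes and $(1/\epsilon,1)$ for TE modes. On the supercell we impose Bloch conditions with $k\in[-\pi/L,\pi/L]^2$.

We call a value $E>0$ in the spectrum of the ideal crystal *admissible* for a polarization if:

1. every ideal Bloch mode at $E$ is nondegenerate and has nonzero group velocity;
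2. the scattering phase shifts of one rod satisfy $\delta_m\ne\delta_{m+1}\pmod\pi$ for all $m$.

The first condition excludes van Hove and band-crossing frequencies. The second excludes only a countable set. Indeed, $\delta_{-m}=\delta_m$, and each equality is an analytic condition on $\omega$ that fails for small $\omega$. For TM modes $|\tan\delta_m|\asymp\omega^{2m+2}$. For TE modes $|\tan\delta_m|\asymp\omega^{2m}$ when $m\ge1$, and $\tan\delta_0=O(\omega^4)$.

## Analytical approach

Fix an admissible $E$ and a small closed interval around it. In this interval the ideal eigenvalues form an analytic function $e(p)$ of the wave vector $p\in\mathbb R^2/2\pi\mathbb Z^2$. The corresponding modes $u_p$ are normalized by $\int_{\rm cell}B|u_p|^2=1$. On the isofrequency contour $\mathcal C=\{e=E\}$ put
$$d\nu=\frac{|dp|}{(2\pi)^2|\nabla e|},\qquad \rho=\nu(\mathcal C).$$
Thus $\rho$ is the density of states. We take $d=d_0L^{\gamma-1}$ with $d_0>0$ fixed, and write
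$$\lambda=dL,\qquad\Gamma=\lambda^2,\qquad N=\lambda^{14},\qquad\eta=N/L^2,\qquad\ell=\ln L.$$
From now on $c,C$ are positive constants independent of $L$ and $k$. "With high probability" means with probability tending to 1. "With overwhelming probability" means that the failure probability is smaller than every power of $L$.

The ideal modes of the supercell have $p\in k+\Lambda_L$, where $\Lambda_L=(2\pi/L)\mathbb Z^2$ modulo $2\pi$. In their orthonormal basis, let $\mathcal D$ be the diagonal operator $L^2(\text{eigenvalue}-E)$. Let $\mathcal B$ be the set of modes in the chosen interval, so that $\mathcal D$ has entries $D_p=L^2(e(p)-E)$ on $\mathcal B$. The *shell* $P$ consists of the modes with $|D_p|\le N$. Their wave vectors lie in the strip $\mathcal S=\{|e-E|\le\eta\}$.

To remove the moving interfaces, choose a real smooth function $\chi$, supported in the open unit cell and equal to 1 near the rod. In cell $j$ change variables by $\mathbf x\mapsto\mathbf x+d\sigma_j\chi(\mathbf x-j)$. By the min–max principle, the number of eigenvalues below $E+x/L^2$ is the number of negative directions of the form
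$$\mathcal K(x)=\mathcal D+\mathcal V-x\,(1+O(d)),\qquad \mathcal V=L^2\sum_jR_j^*Z_jR_j.\tag{4}$$
Here $R_ju$ is $(\nabla u,u)$ restricted to cell $j$, and $O(d)$ is a bounded operator of that norm. The matrix multiplier $Z_j=Z(d\sigma_j)$ depends smoothly on the displacement, with $Z(0)=0$. Hence $\|Z_j\|\le Cd$, and $\bar Z=\mathbb EZ_j$ satisfies $\|\bar Z\|\le Cd^2$.

Put $U_p=R_0u_p$. The off-diagonal part of $\mathcal V$ on the shell is, to first order in $d$,
$$W_{pq}=d\sum_je^{i(q-p)\cdot j}\,\sigma_j\cdot g(p,q)\quad(p\ne q),\qquad W_{pp}=0,\tag{5}$$
where, for $l=1,2$,
$$g_l(p,q)=\int\Big[\partial_l\chi\,(\nabla\bar u_p\cdot\nabla u_q-E\bar u_pu_q)-\partial_l\bar u_p\,\nabla\chi\cdot\nabla u_q-\partial_lu_q\,\nabla\chi\cdot\nabla\bar u_p\Big].$$
For $p\in\mathcal C$, integration by parts gives
$$g_l(p,q)=\int u_q\,[\Delta,\chi]\,\partial_l\bar u_p.\tag{6}$$
The function $S=|g_1|^2+|g_2|^2$ is real analytic. Translating all rods together does not change $e(p)$, so $g(p,p)=0$ on $\mathcal C$.

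The idea of treating a weakly disordered system as a matrix model on an energy shell appears in [10]. We show that the shell matrix determines individual levels, and then analyse it by the local-law and comparison strategy of random matrix theory [11].

## Results

**Theorem.** Let $E$ be admissible, and let $E_i$ be the eigenvalues of the disordered supercell. There is $\gamma_0=\gamma_0(\epsilon,r,E)>0$ with the following property. For each nonzero $\gamma<\gamma_0$ there are deterministic sets of Bloch vectors, filling a fraction $1-o(1)$ of the supercell Brillouin zone, on which the following holds uniformly as $L\to\infty$.

**(a)** If $\gamma>0$, the points $\rho L^2(E_i-E)$ converge in distribution to the sine process, for either polarization.

**(b)** If $\gamma>0$, the TM and TE processes of the same sample converge jointly to independent sine processes. They may be centred at equal or different admissible frequencies, and $\gamma_0$ then depends on both.

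**(c)** If $\gamma<0$, then with high probability every level within $O(L^{-2})$ of $E$ is at distance $o(L^{-2})$ from the corresponding level of the ideal crystal.

No average over frequency is taken.

### Isofrequency contour and mode coupling

**Lemma 1.** (a) No nonzero translation of the Brillouin zone carries an arc of $\mathcal C$ into $\mathcal C$. In particular, $\mathcal C$ has no straight segment. No arc of a TE contour is a translate of an arc of a TM contour.

(b) For all $p\in\mathcal C$ and $t>0$, we have $\nu\{q:S(p,q)\le t\}\le Ct^c$.

We follow the contour to large complex wave vectors, as is done for Schrödinger operators in [12]. We use a first-order system as in [13], and the division argument of Kuchment and Vainberg [14].

*Proof.* Let $\mathcal F\subset\mathbb C^2/2\pi\mathbb Z^2$ be the set of complex Bloch vectors for which the ideal equation (3) has a nonzero solution. By analytic Fredholm theory, $\mathcal F$ is an analytic curve, and $\mathcal L^{-1}$ is meromorphic in $p$ with poles in $\mathcal F$. The curve is invariant under $p\mapsto\bar p$. Near $\mathcal C$ it is the smooth curve $e(p)=E$.

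*Step 1: a limiting problem.* Identify the plane with $\mathbb C$, with coordinate $z$. Set
$$\zeta=p_1+ip_2,\qquad\zeta'=p_1-ip_2,\qquad\kappa=\zeta'-\bar\zeta,\qquad\Lambda=2\pi(\mathbb Z+i\mathbb Z).$$
Then $|\kappa|=2|{\rm Im}\,p|$. Write $\|u\|_p=\|e^{-ip\cdot\mathbf x}u\|_{L^2({\rm cell})}$. For a Bloch solution of $\mathcal Lu=f$ with $f\in L^2_{\rm loc}$, define
$$\phi=e^{-i\kappa z/2}A^{1/2}\partial u,\qquad\psi=e^{i\bar\kappa\bar z/2}A^{1/2}\bar\partial u.$$
These functions are piecewise $H^1$ and have the *real* Bloch vectors $\zeta$ and $\overline{\zeta'}$. Since $|\zeta+b|+|\zeta'+\bar b|\ge|\kappa|$ for $b\in\Lambda$, Fourier expansion and the equation give
$$\|u\|_p\le\frac{C(\|\phi\|+\|\psi\|)}{|\kappa|},\qquad\|\bar\partial\phi\|+\|\partial\psi\|\le C(\|u\|_p+\|f\|_p).\tag{7}$$
The derivatives in the second bound are taken away from the interfaces.

On the circle $z=re^{i\varphi}$, let $[\cdot]$ be the inner trace minus the outer trace, and $\{\cdot\}$ their sum. Continuity of the tangential derivative and of $A\partial_nu$ becomes
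$$[\phi]=\beta\bar\Theta\{\psi\},\qquad[\psi]=\beta\Theta\{\phi\},\qquad\Theta=e^{2i\varphi+i{\rm Re}\,\kappa z},\qquad\beta=\frac{1-A_{\rm rod}^{1/2}}{1+A_{\rm rod}^{1/2}}.\tag{8}$$
Note that $|\beta|<1$.

Consider a sequence with $|\kappa|\to\infty$, along which $\kappa/|\kappa|$ and the real Bloch vectors converge. Let $(\phi,\psi)$ be any piecewise $H^1$ pairs with these Bloch vectors that are bounded in $L^2$ and obey (8). Suppose $\bar\partial\phi\to F_1$ and $\partial\psi\to F_2$ in $L^2$.

By the Cauchy–Pompeiu formula, $\chi\phi$ is the Cauchy integral of $[\phi]$ plus a function bounded in $H^1$. The same holds for $\chi\bar\psi$. Thus
$$\{\phi\}=J[\phi]+r_1,\qquad\{\psi\}=\bar J[\psi]+r_2,$$
where $r_1,r_2$ are precompact in $L^2$ of the circle. Here $J$ multiplies nonnegative Fourier modes by $1$ and negative ones by $-1$, and $\bar J$ is its complex conjugate. Both are unitary and $|\beta|<1$, so (8) bounds the jumps in $L^2$. The Cauchy integral is compact into $L^2({\rm cell})$. Hence, along a subsequence, $(\phi,\psi)$ converges in $L^2$ and the traces converge weakly.

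Now $[\phi]=\beta^2\bar\Theta\bar J\Theta\{\phi\}+\beta\bar\Theta r_2$, and the last term tends weakly to zero. By nonstationary phase, the self-adjoint operators $\bar\Theta\bar J\Theta$ and $\Theta J\bar\Theta$ converge strongly to multiplication by the limit of $\varsigma=-{\rm sign}\,\partial_\varphi{\rm Re}\,\kappa z$. The limiting functions therefore obey
$$\phi_{\rm in}=e^{t_0\varsigma}\phi_{\rm out},\qquad\psi_{\rm in}=e^{t_0\varsigma}\psi_{\rm out},\qquad t_0=\ln\frac{1+\beta^2}{1-\beta^2}.$$

Let $\zeta_{\rm W}$ be the Weierstrass zeta function of $\mathbb Z+i\mathbb Z$, and let $I=\oint\varsigma\,dz=-4r\bar\kappa/|\kappa|$. The piecewise holomorphic function
$$X(z)=\exp\Big(\frac{it_0\bar Iz}{2}+\frac{t_0}{2\pi i}\oint\varsigma(z')\,\zeta_{\rm W}(z'-z)\,dz'\Big)$$
has the same jump. Its modulus is bounded above and below, because a double-layer potential with bounded density is bounded. Since $\zeta_{\rm W}(z+j)=\zeta_{\rm W}(z)+\pi\bar j$, it has the real Bloch vector $-\mu\bar\kappa/|\kappa|$, where $\mu=4rt_0$. Dividing by $X$ removes the jumps:
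$$\bar\partial(\phi/X)=F_1/X,\qquad\bar\partial(\bar\psi/X)=\bar F_2/X\qquad\text{in the whole plane}.\tag{9}$$

Define
$$\Delta_+={\rm dist}(\zeta+\mu\bar\kappa/|\kappa|,\Lambda),\qquad\Delta_-={\rm dist}(\zeta'-\mu\kappa/|\kappa|,\Lambda).$$
If $F_1=0$, Liouville's theorem shows that the limit of $\phi$ is a multiple of $X$. It is zero unless $\Delta_+\to0$. The same holds for $\bar\psi$, with $F_2$ and $\Delta_-$.

*Step 2: two consequences.* For every $\delta>0$ and all sufficiently large $|\kappa|$:

(i) If both $\Delta_\pm\ge\delta$, then $p\notin\mathcal F$ and $\|u\|_p\le C\|\mathcal Lu\|_p$.

(ii) If $(\zeta_1,\zeta')$ and $(\zeta_2,\zeta')$ lie in $\mathcal F$, with $\Delta_-\ge\delta$ and $|\zeta_1-\zeta_2|\le1$, then $\zeta_1=\zeta_2$.

If (i) failed, (7) would give a sequence with $\|\phi\|+\|\psi\|=1$ and $F_1=F_2=0$. Step 1 forces its limit to vanish, a contradiction.

Suppose (ii) fails along a sequence. By (i), $\Delta_+\to0$ at both points, so $h=\zeta_2-\zeta_1\to0$. Form both pairs $(\phi_i,\psi_i)$ with the $\kappa$ of the first point, and multiply the second pair by $e^{-ih\bar z/2}$. They now have the same Bloch vectors and both obey (8). By Step 1 we can normalize them so that $\phi_i\to X$ and $\psi_i\to0$.

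Choose $a$ so that $\phi_2-a\phi_1\perp X$, and put
$$m=\|\phi_2-a\phi_1\|+\|\psi_2-a\psi_1\|+|h|.$$
The Fourier argument behind (7) gives $\|e^{-ih\bar z/2}u_2-au_1\|_p\le Cm/|\kappa|$. Step 1 therefore applies to the differences divided by $m$, with $F_2=0$ and $F_1=-\frac i2X\lim(h/m)$. The limit has $\psi=0$. The function $\phi/X$ is periodic, so integrating (9) over a cell gives $h/m\to0$. Then $\phi$ is both parallel and orthogonal to $X$, and vanishes. This contradicts the definition of $m$.

*Step 3: $\mathcal F$ is irreducible.* Take $\delta=1/10$ and $R$ large. Let $\Omega$ be the unbounded component of
$$\{\zeta':|\zeta'|>R,\ {\rm dist}(\zeta'-\mu\zeta'/|\zeta'|,\Lambda)>\delta\}.$$
It is an exterior domain with small separated holes. Let $\mathcal F_+$ consist of the points of $\mathcal F$, lifted to $\mathbb C^2$, with $\zeta'\in\Omega$ and $\big|\zeta+\mu\overline{\zeta'}/|\zeta'|\big|<1/2$.

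By (i), this last quantity is in fact below $1/4$, so the projection $\mathcal F_+\to\Omega$ is proper. By (ii) it is injective. The part of $\mathcal F_+$ lying in any one irreducible component thus has an open and closed projection. A component that meets $\mathcal F_+$ must therefore contain it. The same holds for the conjugate set $\mathcal F_-$, since $p\mapsto\bar p$ exchanges $\Delta_+$ and $\Delta_-$.

Every component is connected and noncompact, so $\kappa$ is unbounded on it. If both $\Delta_\pm<2\delta$, then $\kappa-2\mu\kappa/|\kappa|$ lies within $4\delta$ of $\Lambda$. This confines $\kappa$ to small separated sets. Each component therefore has arbitrarily distant points with $\Delta_+\ge2\delta$ or $\Delta_-\ge2\delta$. By (i), it meets $\mathcal F_-$ or $\mathcal F_+$. The component through a real arc of $\mathcal C$ is invariant under conjugation and contains both, so it is the only component.

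*Step 4: proof of (a).* Suppose a translation $b$ carries an arc of one contour into another contour, possibly the same one. Let the corresponding curves be $\mathcal F,\mathcal F'$, with constants $\mu,\mu'$. Irreducibility gives $\mathcal F+b=\mathcal F'$. Go to infinity in $\mathcal F_+$ in any direction, avoiding the holes of both curves. By (i), $b+(\mu'-\mu)\bar\kappa/|\kappa|\in\Lambda$ for every direction. Hence $\mu=\mu'$ and $b\in\Lambda$. This proves (a), because $\mu=0$ for TM modes and $\mu>0$ for TE modes.

*Step 5: proof of (b).* Suppose $g(p,\cdot)$ vanishes on an arc. Put $f=[\Delta,\chi]\partial_lu_p$, and let $v_q$ be the Bloch solution of $\mathcal Lv_q=\sum_je^{iq\cdot j}f(\cdot-j)$. Near the arc, $v_q$ has at most a simple pole on $e(q)=E$. By (6), its residue vanishes on the arc, and hence on the nearby complex curve. The polar set is either empty or a curve in $\mathcal F$. By irreducibility it is empty, so $v_q$ is entire in $q$.

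Statement (i) gives $\|v_q\|_{L^2({\rm cell})}\le Ce^{C|\kappa|}$ when $\Delta_\pm\ge\delta/2$. The maximum principle on circles of radius $3\delta$ in $\zeta$, in $\zeta'$, or in both extends this bound to all $q$. An entire periodic function with this growth is a trigonometric polynomial. The average $v$ of $v_q$ over real $q$ thus has compact support, and $\mathcal Lv=f$.

In air, $v-\chi\partial_lu_p$ solves the Helmholtz equation and vanishes far away, so it vanishes identically there. Just outside the rod, both $u_p$ and $(\partial_1+i\partial_2)u_p$ are therefore exterior parts of solutions of the transmission problem. The $m$th harmonic of any such solution is proportional to $(J_m\cos\delta_m-Y_m\sin\delta_m)e^{im\varphi}$. The operator $\partial_1+i\partial_2$ raises $m$ by one and preserves the Bessel coefficients. Since $\delta_m\neq\delta_{m+1}$, every harmonic of $u_p$ vanishes. Then $u_p=0$, a contradiction.

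Consequently $S(p,\cdot)$ has only zeros of finite order. By compactness, some derivative of bounded order is bounded away from zero near each point of $\mathcal C\times\mathcal C$. The elementary sublevel-set estimate gives (b). ∎

### Resonant modes

For $M>0$ write $w_M(D)=|D|+M$.

**Lemma 2.** If $\gamma_0$ is small enough, all but a fraction $o(1)$ of Bloch vectors satisfy
$$\sum_{p\in\mathcal B}\big(|D_p|+\min(1,\lambda)\big)^{-1}\le\ell^2.\tag{10}$$
For $0<\gamma<\gamma_0$ they also have the following properties.

(a) Let $F(p,D)$ be any function on $\mathcal S\times[-N,N]$ whose modulus and Lipschitz constant in $p$ are at most $1/w_\Gamma(D)$, and which satisfies $|\partial_DF|\le1/w_\Gamma(D)^2$. Then
$$\Big|\sum_{p\in P}F(p,D_p)-\int_{\mathcal C}\int_{-N}^NF\,dD\,d\nu\Big|\le\Gamma^{-c}.\tag{11}$$

(b) The differences $q-p$ of ordered pairs of distinct points of $P$ are all different. No difference from the TM shell equals one from the TE shell.

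*Proof.* Take $k$ uniformly distributed. The expected number of points of $k+\Lambda_L$ in a set is $(L/2\pi)^2$ times its area. The sum in (10) therefore has mean $O(\ell)$, and Markov's inequality applies.

(a) Use a smooth partition of unity into boxes. Each box has length $\theta$ along $\mathcal C$ and length $\Delta\asymp\theta w_\Gamma(D)$ in $D$. There are $O(\ell\theta^{-2})$ boxes. Replace $F$ by a constant on each box. Discard the boxes near $D=\pm N$ and those within $\theta$ of the finitely many points of zero curvature. Uniformly in $F$, the resulting error is bounded by a random variable of mean $O(\theta\ell)$.

In the remaining boxes the curvature is at least $\theta^C$. For a box function $f$, stationary phase and one integration by parts give
$$|\hat f(Lj)|\le\theta^{-C}\frac{\Delta}{L^2}(L|j|)^{-1/2}\Big(1+\frac{\Delta|j|}{L}\Big)^{-1},\qquad j\in\mathbb Z^2\setminus\{0\}.$$
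As in Kendall's argument [15], Parseval's identity gives the variance of the box count as $(L/2\pi)^4\sum_{j\ne0}|\hat f(Lj)|^2\le\theta^{-C}\Delta$. The supremum over $F$ of the error in (11) thus has mean at most $C\ell(\theta+\theta^{-C}\Gamma^{-1/2})$. Take $\theta$ to be a small negative power of $\Gamma$ and apply Markov's inequality.

(b) We use two standard facts. First, globally subanalytic functions obey power-law (Łojasiewicz) bounds, and bounded subanalytic sets of dimension 0 or 1 are finite or have finite length, respectively [16]. Second, suppose $b\le|f''|\le Kb$, with $b\le 1$, on an interval of length $Y\ge1$. Van der Corput's estimate and the Erdős–Turán inequality [17] then give
$$\#\{n:{\rm dist}(f(n),\mathbb Z)\le\delta\}\le CK\big(Y\delta+Yb^{1/3}+b^{-1/2}\big).\tag{12}$$

*Nearly parallel pairs.* Call a tangent direction exceptional if it occurs at a point of zero curvature, or at two distinct points of $\mathcal C$ with equal signed curvature. There are finitely many such directions. Otherwise two arcs would have equal curvature as a function of slope and would be translates, contrary to Lemma 1.

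Outside an event of probability $O(N\theta^c)$, no shell point has its tangent within $\theta$ of an exceptional direction. Cover the remaining directions by overlapping intervals whose length is a large power of $\theta$. Over each interval, $\mathcal C$ consists, in rotated coordinates, of boundedly many graphs $f_a$. They satisfy $|f_a''|\ge\theta^C$, and $|f_a''-f_b''|\ge\theta^C$ for $a\ne b$.

Suppose shell points $p$ and $p+h$, near arcs $a$ and $b$, have tangents at an angle of at most $\tau$, where $\sqrt\eta\le\tau\ll\theta^C$. At the abscissa of $p$, the function
$$F_h(x)=f_b(x+h_1)-f_a(x)-h_2$$
satisfies $|F_h|\le C\eta$ and $|F_h'|\le C\tau$. For given $h$, the expected number of such pairs is at most $CL^2\eta\,|\{x:|F_h|\le C\eta\}|$.

If $a=b$, then $|h|\le\theta^{-C}\tau$ and $|F_h'|\ge\theta^C|h|$. Summing over $h\ne0$ gives at most $\theta^{-C}N^2\tau$.

If $a\ne b$, then $F_h$ has a critical value $y_h$ with $|y_h|\le\theta^{-C}\tau^2$, and
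$$|\{x:|F_h|\le C\eta\}|\le\theta^{-C}\eta\,(|y_h|+\eta)^{-1/2}.$$
The vector $h$ is within $|y_h|$ of the curve traced by differences of points with equal slope. This curve is a graph with second derivative $(1/f_b''-1/f_a'')^{-1}$, whose modulus lies between $\theta^C$ and $\theta^{-C}$. By (12), at most $\theta^{-C}(L^2y+L^{2/3})$ lattice vectors have $|y_h|\le y$. Dyadic summation bounds the expected number of pairs by
$$\theta^{-C}\big(N^2\tau+N^{3/2}L^{-1/3}\big).$$

Choose $\theta$, and then $\tau$, as sufficiently negative powers of $N$. For small $\gamma_0$, with high probability any two points of the same shell have tangents at an angle exceeding $\tau$.

*Repeated differences.* Away from a subanalytic set of dimension at most one, the conditions $p\in\mathcal C$, $p+h\in\mathcal C$ have boundedly many local analytic solutions $p=p_i(h)$. We list the solutions for both polarizations together.

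No difference $b_{ij}=p_j-p_i$ with $i\ne j$ is affine on an open set. Suppose $b_{ij}(h)=\mathsf Ah+b$. The points $p=p_i(h)$ and $q=p+h$ vary independently over two curved arcs, while $(1-\mathsf A)p+\mathsf Aq+b$ stays on a curve. Hence $(1-\mathsf A)t$ is parallel to $\mathsf At'$ for all vectors $t,t'$, which forces $\mathsf A=0$ or $\mathsf A=1$. The first case contradicts Lemma 1. In the second, $p_j+h=2q-p+b$ would fill an open set.

There is therefore a set of finite length such that, at distance at least $\theta_1$ from it, $|\nabla^2b_{ij}|\ge\theta_1^C$ and the first three derivatives are at most $\theta_1^{-C}$. Divide this region into squares whose side is a large power of $\theta_1$. On each square, some component of $b_{ij}$ has second derivative of modulus at least $\theta_1^C$ along $(1,0)$, $(0,1)$ or $(1,1)$. Apply (12) along the corresponding lattice lines.

Call $h\in\Lambda_L$ bad if it is within $\theta_1$ of the excluded set, or if some $b_{ij}(h)$ is within $C\eta/\tau$ of $\Lambda_L$. The fraction of bad vectors is at most
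$$f_{\rm bad}=C\theta_1+\theta_1^{-C}\big(L\eta/\tau+L^{-1/3}\big).$$

By the inverse function theorem, a shell pair with difference $h$ and angle above $\tau$ lies within $C\eta/\tau$ of an exact solution. A repeated difference must therefore be bad. For each $h$, the probability that such a pair exists is at most $\tau^{-C}L^2\eta^2$. The probability of a repetition among these pairs is thus at most $\tau^{-C}N^2f_{\rm bad}$. This tends to zero if we take $\theta_1$ to be a sufficiently negative power of $N$ and then reduce $\gamma_0$. None of the exponents used here depends on $\gamma$. ∎

We now fix $k$ as in Lemma 2, so that all probabilities refer to the disorder. For $\gamma>0$, (11) shows that the shell contains $n\asymp N$ modes.

### Effective matrix

Write $\|Y\|_M=\|w_M(\mathcal D)^{-1/2}Yw_M(\mathcal D)^{-1/2}\|$. For each $M$ with $\min(1,\lambda)\le M\le L^2$, we have with high probability
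$$\|\mathcal V\|_M\le C\big(\ell^2\lambda M^{-1/2}+\lambda^2M^{-1}\big).\tag{13}$$

To prove this, note that $w_M^{-1/2}$ maps into $H^1$ with norm $O(M^{-1/2})$ on $\mathcal B$ and $O(1/L)$ on its complement. Since $\mathcal V$ has $H^1$ form norm $O(dL^2)$, this bounds every block involving the complement. On $\mathcal B$, the mean of $\mathcal V$ contributes $O(\lambda^2/M)$.

What remains is a sum of independent centred matrices $X_j=Y_j^*(Z_j-\bar Z)Y_j$, where $Y_j=LR_jw_M^{-1/2}$. By (10), $\|Y_j\|^2\le C\ell^2$. Thus $X_j^2\le Cd^2\ell^2Y_j^*Y_j$, and these deterministic bounds sum to at most $v=C\ell^2\lambda^2/M$. The matrix Hoeffding inequality [18] gives $\mathbb P(\|\sum X_j\|>t)\le2L^2e^{-t^2/8v}$, which proves (13).

If $\gamma<0$, take $M=\lambda$. Then $\pm\mathcal V\le o(1)(|\mathcal D|+\lambda)$, and (4) with the min–max principle proves part (c) of the theorem.

From now on $\gamma>0$ and $M=\lambda^3$. Let $Q$ project onto all modes outside the shell.

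**Lemma 3.** There is a deterministic real function $s(p)$ on $\mathcal S$, with modulus and Lipschitz constant at most $C\ell^2\Gamma$, such that
$$H={\rm diag}\big(D_p+s(p)\big)+W\tag{14}$$
has the following properties for each fixed $x$, with high probability. The block $Q\mathcal K(x)Q$ is invertible and has as many negative directions as $Q\mathcal DQ$. Its Schur complement is $H-x+\mathcal R$, where
$$\|\mathcal R\|_M\le\lambda^{-9/2},\qquad\|H-{\rm diag}\,D_p\|_M=o(1).$$

*Proof.* Apply (13) with $N$ in place of $M$. The $Q$ block differs from $Q\mathcal DQ$ by a relative form perturbation of size $O(\ell^2\lambda^{-6})$. This gives the first assertion. It also shows that the Schur complement equals
$$\mathcal D+\mathcal V-x-\mathcal VQ\mathcal D^{-1}\mathcal V$$
on the shell, up to $O(\ell^6\lambda^{-7}+d)$ in $\|\cdot\|_M$.

On the shell, $\mathcal V$ equals $W+{\rm diag}\,L^2\langle U_p,\bar ZU_p\rangle$, up to entries of root mean square $O(\lambda^2/L+\lambda\eta)$. The entries of $\mathcal VQ\mathcal D^{-1}\mathcal V$ are
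$$\sum_{j,l}e^{i(q\cdot l-p\cdot j)}\langle Z_jU_p,\mathcal G_{jl}Z_lU_q\rangle,\qquad\mathcal G_{jl}=L^2R_jQ\mathcal D^{-1}R_l^*.$$
The modes outside $\mathcal B$ contribute an operator of norm $O(1)$ to $\mathcal G$. Those in $\mathcal B$ contribute norm $O(L^2/N)$ and, by (10), Hilbert–Schmidt norm $O(L^2\ell/\sqrt N)$. Also, $\mathcal G_{jj}=\mathcal G_{00}$ has norm $O(\ell^2)$.

Write $Z_j=\bar Z+\tilde Z_j$. The terms containing $\bar Z$ have root mean square $O(\lambda^4/N)$. The term with two centred factors has mean
$$\delta_{pq}L^2\,\mathbb E\langle\tilde Z_0U_p,\mathcal G_{00}\tilde Z_0U_p\rangle.$$
Each vector $\tilde Z_jU_p$ takes four values, so only a compression of $\mathcal G$ of rank at most $4L^2$ enters this term. By independence, its variance is at most $Cd^4(L^2+L^4\ell^2/N)\le C\ell^2\lambda^{-10}$.

Define
$$s(p)=L^2\big\langle U_p,(\bar Z-\mathbb E\tilde Z_0\mathcal G_{00}\tilde Z_0)U_p\big\rangle.$$
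It has the stated bounds. By (10), the remaining error has weighted Hilbert–Schmidt norm of root mean square $O(\ell^3\lambda^{-5})$. Markov's inequality gives the bound on $\mathcal R$, and (13) gives the last assertion. ∎

### Level-spacing statistics

We first study Gaussian versions of (14). Their variances are not bounded below, so we prove the local law that we need.

**Lemma 4.** Replace $W$ in (14) by a Hermitian matrix with independent centred Gaussian entries, circular off the diagonal, of variances $\Gamma S(p,q)+O(\Gamma^{1/2})$. Let $G$ be the resolvent of the resulting matrix. For any fixed small $\vartheta>0$, with overwhelming probability,
$$|G_{pp}(iy)|\le\frac{\ell^C}{w_\Gamma(D_p)},\qquad\sum_p|G_{pp}(iy)|\le C\ell\qquad(L^\vartheta\le y\le n),\tag{15}$$
$${\rm tr}\,G(iy)=i\pi\rho+o(1)\qquad(L^\vartheta\le y\le\Gamma).\tag{16}$$

*Proof.* Put $\mathcal A=\sum_q|G_{qq}|$ and $\Sigma(p)=\Gamma\sum_qS(p,q)G_{qq}$ for $p\in\mathcal S$. By Lemma 1, there is $c_0\in(0,1/2)$ such that $\int S(p,q)\,d\nu(q)\ge c_0$ on $\mathcal S$. Suppose that at some $y$
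$$\mathcal A\le\ell^2,\qquad y+{\rm Im}\,\Sigma(p)\ge c_0\Gamma\quad\text{on }\mathcal S.\tag{17}$$

Removing row and column $p$ changes $G$ by a rank-one matrix of norm at most $1/y$. Moreover, $\|G\|_{\rm HS}^2={\rm Im\,tr}\,G/y\le\mathcal A/y$. Schur's formula and the concentration of Gaussian quadratic forms [19] give, with overwhelming probability,
$$\frac1{G_{pp}}=D_p+s(p)-iy-\Sigma(p)+O\big(\ell^C\Gamma(y^{-1/2}+\Gamma^{-1/2})\big).\tag{18}$$
A union bound on a fine grid makes the concentration estimates simultaneous in $p$ and $y$. By (17), the relative error in (18) is at most a negative power of $L$.

Both $s$ and $\Sigma$ have modulus and Lipschitz constant $O(\ell^2\Gamma)$. Up to a factor $\ell^C$, we may therefore apply (11) to the reciprocal of the main term in (18), to its modulus, and to its product with $S$. The modulus gives $\mathcal A\le C\ell$.

For $y\le\Gamma$, use
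$$\int_{-N}^N\frac{dD}{D-a}=i\pi+O(|a|/N),\qquad{\rm Im}\,a>0,\quad|a|\le N/2.$$
This gives (16) and $\Sigma(p)/\Gamma=i\pi\int S(p,q)\,d\nu(q)+o(1)$. For $y\ge\Gamma$ the second condition in (17) is automatic.

Thus (17) implies a strictly stronger version of itself. It holds at $y=n$, and by continuity it holds down to $y=L^\vartheta$. Equation (18) now gives (15). ∎

**Lemma 5.** Let $V$ be a sequence of deterministic Hermitian matrices, let $m(z)={\rm tr}(V-z)^{-1}$, and let $T\to\infty$. Suppose that $m(iTy)\to i\pi\rho$ for every $y>0$, and that $|m(iy)|\le C(y/T)^{1/2}$ for $y\ge T$. Add to $V$ a GUE matrix with entry variance $T$. The resulting eigenvalues, multiplied by $\rho$, converge to the sine process.

*Proof.* Let $a_i$ be the eigenvalues of $V$, and put $f(z)=z^2/2T+\sum_i\log(z-a_i)$. By the formula of Brézin, Hikami and Johansson ([20]; [21], equation (2.18)), the process is determinantal, with kernel equivalent to
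$$K(x,x')=\frac1{(2\pi i)^2T}\oint dz'\int dz\,\frac{e^{f(z)-f(z')+(z'x-zx')/T}}{z-z'}.$$
The $z'$ contour encloses the $a_i$, and $z$ runs up a vertical line to its right.

By Vitali's theorem, $m(T\,\cdot)\to i\pi\rho$ locally uniformly in the upper half-plane. Hence $f'=z/T-m$ has a zero $z_0=T(i\pi\rho+o(1))$, and $f''=(1+o(1))/T$ on compact sets at this scale. Move the $z$ line so that it passes through $z_0$. Deform the $z'$ contour into the horizontal lines through $z_0$ and $\bar z_0$. The crossing leaves the residue term
$$\frac1{2\pi iT}\int_{\bar z_0}^{z_0}e^{z(x-x')/T}dz\longrightarrow\frac{\sin\pi\rho(x-x')}{\pi(x-x')}.$$

On the vertical line, with $y={\rm Im}\,z>0$,
$$\partial_y{\rm Re}\,f=y\Big(\sum_i|z-a_i|^{-2}-\frac1T\Big).$$
The bracket decreases with $y$, and equals $(\pi\rho T/y-1+o(1))/T$ for $y\asymp T$. It follows that ${\rm Re}[f(z)-f(z_0)]\le-c(y-{\rm Im}\,z_0)^2/T$.

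On the horizontal line we claim that ${\rm Re}[f(z_0+t)-f(z_0)]\ge ct^2/T$. For bounded $|t|/T$ this follows from the estimate on $f''$. For large $|t|/T$, join $z_0$ to $z_0+t$ by three segments, going through height $|t|$. Along this path the Schwarz–Pick inequality gives $|m(z)|\le C|m(i|t|)|\,|t|/{\rm Im}\,z$. The logarithmic sum in $f$ therefore changes by at most $C|t|(|t|/T)^{1/2}\ln(|t|/T)\le t^2/4T$. This proves the claim.

The conjugate bounds hold in the lower half-plane. The remaining double integral is thus $O(T^{-1/2})$, locally uniformly in $x,x'$. Locally uniform convergence of the kernels implies convergence of the processes. ∎

*Proof of parts (a) and (b) of the theorem.* For $0\le f\in C_c^\infty(\mathbb R)$, put $\Phi(H)=e^{-{\rm tr}f(H)}$. The expectations of these functionals determine convergence of the point process.

*Gaussian replacement.* Replace the $2L^2$ independent signs in (5), one at a time, by standard Gaussians. The derivative of $H$ with respect to one sign has norm $O(nd)$. The Fourier representation of $f$ then bounds the third derivative of $\Phi$ by $Cn^6d^3$. The first two moments agree, so $\mathbb E\Phi$ changes in total by $O(n^6\lambda^3/L)=o(1)$. The same estimate applies to a product of a TM and a TE functional.

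The Fourier coefficients of real Gaussian white noise are independent except at opposite wave vectors. By Lemma 2(b), the entries $W_{pq}$ above the diagonal are now independent circular Gaussians of variance $\Gamma S(p,q)$. The TM and TE matrices are also independent of each other. It suffices to treat one of them.

*Filling the zeros of the variance.* In (11), majorize the indicator of $\{S\le\Gamma^{-1/2}\}$ by a Lipschitz cutoff supported in $\{S\le2t\}$, with $t$ a small negative power of $\Gamma$. Lemma 1(b) and (10) give $c_1\in(0,1)$ such that
$$\sum_{p,q:\ S(p,q)\le\Gamma^{-1/2}}\frac1{w_\Gamma(D_p)\,w_\Gamma(D_q)}\le\Gamma^{-c_1}.\tag{19}$$
Set $T=\Gamma^{c_1/2}$ and $H_t=H+\sqrt t\,W'$ for $0\le t\le1$. Here $W'$ is an independent Hermitian Gaussian matrix with variances $(T-\mathbb E|W_{pq}|^2)_+$. These variances vanish outside the set of pairs in (19).

Put $\varrho_p=((1+H_t^2)^{-1/2})_{pp}$. Then $\varrho_p\le1$ and
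$$\varrho_p\le C\int_1^\infty{\rm Im}\,G_{pp}(iy)\,\frac{dy}y.$$
Lemma 4 and the monotonicity of $y\,{\rm Im}\,G_{pp}(iy)$ give $\varrho_p\le L^{2\vartheta}/w_\Gamma(D_p)$ with overwhelming probability.

The divided difference of $f'$ at $a,b$ is at most $C(1+a^2)^{-1/2}(1+b^2)^{-1/2}$ in modulus. Also $|f'(H_t)_{pq}|^2\le C\varrho_p\varrho_q$, by Cauchy–Schwarz. The spectral formulas for the derivatives of ${\rm tr}f$ therefore give $|\partial_{pq}\partial_{qp}\Phi|\le C\varrho_p\varrho_q$. Gaussian integration by parts and (19) yield
$$\Big|\frac d{dt}\mathbb E\Phi(H_t)\Big|\le CTL^{4\vartheta}\Gamma^{-c_1}=o(1),$$
provided $L^{4\vartheta}\le\Gamma^{c_1/4}$.

Every entry of $H_1$ has variance at least $T$. In distribution, $H_1$ is thus the sum of a GUE matrix of entry variance $T$ and an independent matrix $V$ covered by Lemma 4. Equations (15) and (16), together with $|m(iy)|\le n/y$, verify the hypotheses of Lemma 5 with high probability. The eigenvalues of the original matrix (14), multiplied by $\rho$, therefore converge to the sine process. The two polarizations give independent limits.

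*Return to Maxwell's equations.* Fix $x$. By the convergence just proved, with high probability $H$ has no eigenvalue within $1/\lambda$ of $x$. Let $G$ be its resolvent and $w=w_M(\mathcal D)$. Lemma 3 and a Neumann series give $\|w^{1/2}G(iM)w^{1/2}\|\le C$. Since $G^*G={\rm Im}\,G/M$ at $iM$, also $\|G(\pm iM)w^{1/2}\|^2\le C/M$. The identity
$$G(x)=G(iM)+(x-iM)\,G(iM)\,(H-iM)G(x)\,G(iM)$$
then gives $\|w^{1/2}G(x)w^{1/2}\|\le CM\lambda=C\lambda^4$.

Because $\|\mathcal R\|_M\le\lambda^{-9/2}$, the matrix $H-x+t\mathcal R$ is invertible for all $0\le t\le1$. Its number of negative eigenvalues is therefore independent of $t$. By Lemma 3 and the additivity of inertia under Schur complementation, the counting functions of the Maxwell problem and of $H$ at $x$ differ, with high probability, by the number of negative directions of $Q\mathcal DQ$. This number does not depend on $x$. The two processes thus have the same limiting joint counts in any finite family of intervals. ∎

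The theorem determines the spacings. The gap containing the reference frequency has limiting density $sP_{\rm G}(s)$. By ergodicity of the sine process, the histogram of $K$ consecutive spacings converges to (2) as $L\to\infty$ and then $K\to\infty$. In particular, the probability of $s<0.1$, used as the measure of repulsion in [2], tends to about $1.1\times10^{-3}$. Equation (1) would give $7.8\times10^{-3}$.

## Conclusions

We have proved that weak random displacements of the rods produce GUE statistics at every admissible frequency, for both polarizations and at any dielectric contrast. This includes the inverted structure proposed for study in [2]. The displacement needed is of order $1/L$, sharply in the exponent. The TM and TE spectra become independent although the same displacements generate both.

The result has three limitations. The exponent $\gamma_0$ is small and not explicit, so the theorem gives no error bound for a $15\times15$ supercell. It concerns most Bloch vectors in the full zone, and does not decide the statistics on a prescribed set of measure zero. Such sets include the line $k_y=0$ sampled in [2] and the time-reversal-invariant points, where GOE statistics are expected. Finally, we have not treated the Poisson statistics inside the band gap.
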